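\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dir}{\operatorname{dir}}

\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}

\begin{document}

\title[Exact Density of Pseudodisc Hypergraphs]{Exact Density of Pseudodisc Hypergraphs\\ in the Plane and on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of pseudodiscs defines a hypergraph on a set $X$ of $n$ points in the plane, whose hyperedges are the intersections of the pseudodiscs with $X$. If the pseudodiscs are convex, at most $(2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i$ hyperedges have size $k$, where $a_i$ counts the $i$-subsets of $X$ cut off by lines. Axenovich and Ueckerdt asked for the maximum without convexity.

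We prove that every pseudodisc hypergraph extends to one that satisfies this formula with equality for all $k$, the $a_i$ being those of an allowable sequence on $X$, and that every allowable sequence occurs. This gives the exact maximum explicitly for $k\le 4n/9$, and for $k>n/2$, where it is $k(n-k)+1$. For the remaining $k$ the question is equivalent to the open $(\le k)$-set problem for pseudolines. Over all $k$, the maximum is $\frac{19}{48}n^2+O(n)$.

On a closed surface of Euler characteristic $\chi$ we prove the bound $(2k-1)n-(k^2-1)\chi$ for $k<n$, and show that it is attained for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the plane or a closed connected surface, orientable or not, and let $X$ be a set of $n\ge3$ points of $\Sigma$. A \emph{disc} is a subset of $\Sigma$ homeomorphic to the closed unit disc. A finite family $\cD$ of discs is a {\bf family of pseudodiscs} if any two of their boundaries have at most two common points. Boundaries are always assumed to avoid $X$.

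A disc $D$ \emph{captures} the set $X\cap D$. The {\bf pseudodisc hypergraph} $\cH(X,\cD)$ has vertex set $X$, and its hyperedges are the sets captured by the members of $\cD$. We identify a hypergraph $\cH$ with its set of hyperedges, which may include $\emptyset$, and write $e_k(\cH)$ for the number of hyperedges of size $k$. We put $\Phi(n)=\sum_{i=0}^3\binom ni$ and $z_+=\max(z,0)$.

\subsection{Related work.}
For round discs in the plane, the hyperedges of size $k$ correspond to regions of the order-$k$ Voronoi diagram, which were counted by Lee~\cite{Lee}. Axenovich and Ueckerdt~\cite{AU} extended the count to homothets of a convex compact set. Independently, Chevallier, Fruchard, Schmitt and Spehner~\cite{CFSS} treated the more general case of convex pseudodiscs.

\begin{theorem}[\cite{AU,CFSS}]\label{thm:convex}
Let $X$ be a set of $n$ points in general position in the plane, and let $a_i$ be the number of $i$-subsets of $X$ cut off by lines. A family of convex pseudodiscs captures at most $(2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i$ subsets of size $k\le n$.
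\end{theorem}

By~\cite{CFSS}, equality holds for every inclusion-maximal collection of $k$-subsets captured by convex pseudodiscs. Both proofs depend on convexity. For arbitrary pseudodiscs the basic result is the following.

\begin{theorem}[Buzaglo, Pinchasi and Rote~\cite{BPR}]\label{thm:vc}
A pseudodisc hypergraph on $n$ points in the plane has VC-dimension at most $3$, and $O(k^2n)$ of its hyperedges have size at most $k$.
\end{theorem}

By the Sauer--Shelah lemma there are thus at most $\Phi(n)$ hyperedges in total. Buzaglo, Holzman and Pinchasi~\cite{BHP} found sharp bounds for size exactly $k$ when all pseudodiscs have a common point. Let $f(n,k)$ be the maximum of $e_k(\cH)$ over all pseudodisc hypergraphs on $n$ points in the plane. Determining $f(n,k)$ is the open problem posed in~\cite{AU}.

\subsection{Our results.}
Without convexity straight lines play no role, and we replace them by a notion of Goodman and Pollack~\cite{GP}. An {\bf allowable sequence} $\Pi$ on $X$ is a sequence of linear orders of $X$ in which consecutive orders differ by a swap of two neighbours, and every pair is swapped exactly once. A \emph{semispace} of $\Pi$ is an initial or final segment of one of the orders, and $a_i(\Pi)$ is the number of semispaces of size $i$. For example, projecting a generic point set onto a rotating line gives an allowable sequence whose semispaces are the sets cut off by lines.

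\begin{theorem}\label{thm:main}
Let $\cH$ be a pseudodisc hypergraph on a set $X$ of $n$ points in the plane. There are a pseudodisc hypergraph $\cH^*\supseteq\cH$ on $X$ and an allowable sequence $\Pi$, whose semispaces are exactly the sets $Y$ with $Y\in\cH^*$ and $X\setminus Y\in\cH^*$, such that
\[
 e_k(\cH^*)=(2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i(\Pi)\qquad\text{for all }1\le k\le n .
\]
If $\cH$ is defined by convex pseudodiscs, they can be chosen so that every set cut off by a line is a semispace of $\Pi$. Moreover, every allowable sequence on $X$ occurs as $\Pi$ for some $\cH^*$.
\end{theorem}

The statement about convex pseudodiscs recovers Theorem~\ref{thm:convex}. The formula holds for every inclusion-maximal pseudodisc hypergraph, and the proof shows that each of these has exactly $\Phi(n)$ hyperedges. Since every allowable sequence occurs, we can also identify $f(n,k)$.

\begin{theorem}\label{thm:extremal}
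For all $1\le k\le n$ we have
\begin{equation}\label{eq:f}
 f(n,k)=(2k-1)n-k^2+1-\min_\Pi\sum_{i=1}^{k-1}a_i(\Pi),
\end{equation}
where $\Pi$ ranges over the allowable sequences on $n$ elements. In particular, the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $k\le 4n/9$, then
\[
 f(n,k)=(2k-1)n-k^2+1-3\binom k2-\sum_{i=1}^{k-1}(3i-n)_+ .
\]
The right-hand side is an upper bound for all $k\le n/2$.
\item If $k>n/2$, then $f(n,k)=k(n-k)+1$.
\item If $n=2k$, then $f(n,k)=k^2-k+1+\tilde h(n)$. Here $\tilde h(n)$ is the maximum number of halving pseudolines, that is, of swaps between the two middle positions in an allowable sequence on $n$ elements.
\end{enumerate}
\end{theorem}

For $4n/9<k\le n/2$ we do not evaluate the minimum in~\eqref{eq:f}. By (iii), doing so would solve the halving problem for pseudolines. This range does not affect the maximum over all $k$.

\begin{corollary}\label{cor:max}
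The largest uniform pseudodisc hypergraph on $n$ points in the plane has $\frac{19}{48}n^2+O(n)$ hyperedges.
\end{corollary}

The identities behind Theorem~\ref{thm:main} are local. This lets us carry them over to other surfaces, where the coefficient of $k^2-1$ is governed by the Euler characteristic.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a closed connected surface of Euler characteristic $\chi$, and let $1\le k<n$. Every pseudodisc hypergraph $\cH$ on $n$ points of $\Sigma$ satisfies
\[
 e_k(\cH)\le(2k-1)n-(k^2-1)\chi .
\]
For every $\Sigma$ and $k$ this bound is attained for all sufficiently large $n$.
\end{theorem}

Note that the plane and the sphere behave differently. For $3\le k\le n-2$ the value $f(n,k)$ is strictly smaller than the bound for $\chi=2$, and for $k$ just above $n/2$ it is about half of it.

In Section~\ref{sec:completion} we complete families of curves on the sphere, using a theorem of Snoeyink and Hershberger~\cite{SH}. Section~\ref{sec:balanced} derives the local identities and the resulting exact counts. Theorems~\ref{thm:main}, \ref{thm:extremal} and~\ref{thm:surface} are proven in Sections~\ref{sec:main}, \ref{sec:extremal} and~\ref{sec:surface}. The proofs of two technical lemmas are postponed to the Appendix.

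\section{Generic families, cubes and completions}\label{sec:completion}

\subsection{Generic families and bigons.}
A finite family of simple closed curves is {\bf generic} if the curves are smooth and avoid the given points, any two are disjoint or cross transversally in exactly two points, and no three have a common point. A family of discs is generic if its family of boundaries is. A \emph{bigon} is a disc bounded by two arcs, one from each of two curves. It is \emph{empty} if it contains none of the given points.

\begin{lemma}\label{lem:generic}
The following holds on every surface.
\begin{enumerate}[label=(\roman*)]
\item Every pseudodisc hypergraph is defined by a generic family of discs.
\item Suppose that a generic family of curves has an empty bigon. Then it has two curves forming an empty bigon such that either of them can be made disjoint from the other by an isotopy avoiding the given points. The family stays generic, and every other pair of curves keeps its number of crossings.
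\end{enumerate}
\end{lemma}

The standard proof is given in the Appendix.

Suppose that the boundaries of two discs $D,D'$ cross twice. Then the closures of $D\cap D'$, $D\setminus D'$ and $D'\setminus D$ are bigons. Every bigon of these two curves contains one of the three, except that on the sphere there is also the closure of the complement of $D\cup D'$. A generic family without empty bigons is called {\bf taut}.

\subsection{Cubes.}
A {\bf cube} of a hypergraph $\cH$ is a pair $(A,T)$ of disjoint vertex sets such that $A\cup T'\in\cH$ for all $T'\subseteq T$. It has \emph{bottom} $A$, \emph{top} $A\cup T$, \emph{direction} $T$ and \emph{dimension} $|T|$. Let $\dir\cH$ be the set of all directions of cubes of $\cH$. We call $\cH$ \emph{ample} if $|\dir\cH|=|\cH|$. The next lemma belongs to the theory of ample, or lopsided, set systems~\cite{Law,BR,BCDK}. We include a proof for completeness.

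\begin{lemma}\label{lem:ample}
Every hypergraph satisfies $|\dir\cH|\le|\cH|$. If $\cH$ is ample, $B\in\cH$ and $A\subsetneq B$, then $\sum(-1)^{|T|}=0$, where the sum is over all $T\subseteq B\setminus A$ such that $(A,T)$ is a cube.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of no vertices being trivial. For a vertex $x$ put
\[
 \cH_0=\{Y\in\cH\mid x\notin Y\},\qquad \cH_1=\{Y-x\mid x\in Y\in\cH\},\qquad \cH_{01}=\cH_0\cap\cH_1 .
\]
The cubes of $\cH$ are those of $\cH_0$, those of $\cH_1$ with $x$ added to the bottom, and those of $\cH_{01}$ with $x$ added to the direction. Hence $|\dir\cH|=|\dir\cH_0\cup\dir\cH_1|+|\dir\cH_{01}|$. This number is at most each of
\[
 |\dir\cH_0|+|\dir\cH_1|\qquad\text{and}\qquad|\dir(\cH_0\cup\cH_1)|+|\dir\cH_{01}|,
\]
and by induction both are at most $|\cH|$.

If $\cH$ is ample, equality holds throughout. So $\cH_0$, $\cH_1$ and $\cH_{01}$ are ample, and $\dir\cH_{01}=\dir\cH_0\cap\dir\cH_1$. In particular, $\cH_{01}$ is non-empty whenever $\cH_0$ and $\cH_1$ both are. Let $\epsilon(\cH)$ be the sum of $(-1)^{|T|}$ over all cubes of $\cH$. As $\epsilon(\cH)=\epsilon(\cH_0)+\epsilon(\cH_1)-\epsilon(\cH_{01})$, induction gives $\epsilon(\cH)=1$ for every non-empty ample $\cH$.

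For $J\subseteq B$ let $\sigma(J)$ be the sum of $(-1)^{|T|}$ over the cubes $(J,T)$ with $T\subseteq B$. For $I\subseteq B$, the hypergraph $\{Y\in\cH\mid I\subseteq Y\subseteq B\}$ contains $B$. It is ample, because it arises by passing repeatedly to $\cH_0$ or $\cH_1$. Therefore $\sum_{I\subseteq J\subseteq B}\sigma(J)=1$ for all $I\subseteq B$. Downward induction on $I$ gives $\sigma(B)=1$ and $\sigma(I)=0$ for $I\ne B$.
\end{proof}

\subsection{Complete families.}
Let $P$ be a set of $N\ge3$ points on the sphere and $\cC$ a generic family of curves. Each curve bounds two discs, its \emph{sides}. Let $\cS(P,\cC)$ consist of the subsets of $P$ captured by sides of curves in $\cC$. This hypergraph is closed under complementation. We call $\cC$ {\bf complete} for $P$ if $\cS(P,\cC)$ contains $\emptyset$ and all singletons, and every set of at most three points of $P$ is the direction of a cube. Then $\cC$ is also complete for each subset of $P$ with at least three points.

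\begin{theorem}[Snoeyink and Hershberger~\cite{SH}]\label{thm:SH}
Consider finitely many simple closed curves on the sphere, any two of which are disjoint or cross in exactly two points, and three points not all on one of the curves. Then a simple closed curve through the three points can be added so that it meets each given curve at most twice.
\end{theorem}

\begin{lemma}\label{lem:completion}
Every generic family of curves on the sphere is contained in a family that is complete for $P$.
\end{lemma}

\begin{proof}
Tiny circles provide $\emptyset$ and the singletons. We then treat the triples $T\subseteq P$ one after another. Theorem~\ref{thm:SH} gives a curve $\gamma$ through $T$ that meets each curve constructed so far at most twice. After a perturbation, $\gamma$ is smooth, is transversal to these curves, and avoids their crossings and $P\setminus T$. Identify a thin neighbourhood of $\gamma$ with $S^1\times[-1,1]$, so that $\gamma=S^1\times\{0\}$, the old curves meet the neighbourhood in fibres $\{\theta\}\times[-1,1]$, and $P$ meets it in $T$.

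A function $\theta\mapsto a+b\cos\theta+c\sin\theta$ can take arbitrary values at three given points, and two different such functions agree in at most two points. Choose eight small functions of this form that realize all sign patterns on $T$, and add their graphs to the family. For a generic choice of coefficients the family stays generic. The new curves give a cube with direction $T$, and hence a cube for each subset of $T$.
\end{proof}

\begin{lemma}\label{lem:halves}
Let $\cC$ be complete for $P$ and let $p\in P$. The members of $\cS(P,\cC)$ that avoid $p$ form an ample hypergraph with $\Phi(N-1)$ hyperedges and no cube of dimension $4$. So do the members that contain $p$.
\end{lemma}

\begin{proof}
Removing $p$ from the sphere, we see that the members avoiding $p$ form a pseudodisc hypergraph on $N-1$ points in the plane. By Theorem~\ref{thm:vc} it has no cube of dimension $4$ and at most $\Phi(N-1)$ hyperedges. If $T\subseteq P-p$ and $|T|\le3$, then $\cS(P,\cC)$ has a cube with direction $T$, and either this cube or the cube of complements avoids $p$. So there are $\Phi(N-1)$ directions, and Lemma~\ref{lem:ample} gives the first statement. The second follows by complementation.
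\end{proof}

\section{Balanced hypergraphs}\label{sec:balanced}

For a hyperedge $A$, let $u_d(A)$ and $v_d(A)$ be the numbers of $d$-dimensional cubes with bottom $A$ and with top $A$, respectively. We call a hypergraph {\bf $m$-balanced} if its hyperedges satisfy
\begin{align}
 u_1(A)&=u_3(A)+2, & u_2(A)&=2u_3(A)+1 &&\text{for }1\le|A|\le m-1,\label{eq:up}\\
 v_1(A)&=v_3(A)+2, & v_2(A)&=2v_3(A)+1 &&\text{for }2\le|A|\le m.\label{eq:down}
\end{align}
These are the relations between the numbers of vertices, edges and triangles of a triangulated polygon. They take the place of the geometric facts about consecutive Voronoi diagrams in~\cite{Lee}. We write $t_j$ for the number of $3$-dimensional cubes whose bottom has size $j$, with $t_{-1}=0$.

\begin{lemma}\label{lem:quadratic}
In an $m$-balanced hypergraph with $m\ge3$, the function $j\mapsto e_j$ agrees on $\{1,\dots,m\}$ with a polynomial of degree at most $2$. Moreover, $e_3=4e_2-3e_1-2t_0$.
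\end{lemma}

\begin{proof}
Count the cubes of dimensions $1$ and $2$ whose bottom has size $j$, once by their bottoms and once by their tops. This gives
\begin{align}
 t_j+2e_j&=t_{j-2}+2e_{j+1} &&\text{for }1\le j\le m-1,\label{eq:edges}\\
 2t_j+e_j&=2t_{j-1}+e_{j+2} &&\text{for }1\le j\le m-2.\label{eq:squares}
\end{align}
Let $2\le j\le m-2$. Adding~\eqref{eq:squares} for $j$ and $j-1$ and comparing with~\eqref{eq:edges}, we get
\[
 e_{j+2}+e_{j+1}-e_j-e_{j-1}=2(t_j-t_{j-2})=4(e_{j+1}-e_j).
\]
So the third differences of $e_1,\dots,e_m$ vanish. Eliminating $t_1$ from the two equations for $j=1$ gives the formula for $e_3$.
\end{proof}

\subsection{The count for complete families.}
Put $q_N(k)=2k(N-k)-N+2$. This is the familiar number of $k$-subsets cut off by circles from $N$ generic points on a sphere, see~\cite{CS}. We need it as an \emph{equality} for every complete family, because the planar formula will be a difference of two such counts.

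\begin{proposition}\label{prop:sphere}
Let $\cC$ be complete for $P$, $|P|=N$, and $\cS=\cS(P,\cC)$.
\begin{enumerate}[label=(\roman*)]
\item $\cS$ is $(N-1)$-balanced.
\item $e_k(\cS)=q_N(k)$ for $1\le k\le N-1$.
\item If $N\ge5$ and $x\in P$, then the number of hyperedges of size $2$ containing $x$ equals the number of $3$-dimensional cubes $(\emptyset,T)$ with $x\in T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $A\in\cS$ with $1\le|A|\le N-2$, and pick $p\in A$. All cubes $(A,T)$ lie in the ample hypergraph of members containing $p$, so they have dimension at most $3$. Lemma~\ref{lem:ample} with $B=P$ gives
\[
 1-u_1(A)+u_2(A)-u_3(A)=0 .
\]
For $x\notin A$ the lemma also applies with $B=P-x$. Subtracting, we find that $\sum(-1)^{|T|}=0$ over the cubes $(A,T)$ with $x\in T$. Summing over $x$ gives
\[
 u_1(A)-2u_2(A)+3u_3(A)=0 .
\]
The two equations yield~\eqref{eq:up}, and~\eqref{eq:down} follows by complementation.

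(ii) For $k=1$ and $k=N-1$ both sides equal $N$, so let $N\ge4$. By Lemma~\ref{lem:quadratic}, $e_k-q_N(k)=\lambda(k-1)(N-1-k)$ for some constant $\lambda$. By Lemma~\ref{lem:halves},
\[
 \sum_{k=1}^{N-1}e_k=2\Phi(N-1)-2=2\binom N3+2(N-1)=\sum_{k=1}^{N-1}q_N(k).
\]
Hence $\lambda=0$.

(iii) We have $e_2=3N-6$ and $e_3=5N-16$, so $t_0=2N-4$ by Lemma~\ref{lem:quadratic}. As $N\ge5$, Lemma~\ref{lem:halves} excludes cubes of dimension $4$. Thus the sum of $(-1)^{|T|}$ over all cubes $(\emptyset,T)$ is $1-N+e_2-t_0=-1$. The terms with $x\notin T$ sum to $0$, by Lemma~\ref{lem:ample} applied to the members avoiding $x$ with $B=P-x$. The term $T=\{x\}$ contributes $-1$. So the remaining terms cancel, which is the assertion.
\end{proof}

\subsection{The count on other surfaces.}
Theorem~\ref{thm:SH} is only available on the sphere. On other surfaces we apply it inside a ball, and show that the new curves enclosing few points can be kept away from the boundary of the ball. A \emph{face} of a generic family of discs is a component of the complement of the boundaries. We write $B(x,r)$ for the closed ball with centre $x$ and radius $r$.

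\begin{proposition}\label{prop:local}
Let $\Sigma$ be a closed connected Riemannian surface other than the sphere, $X$ a set of $n$ points in it, and $\cD$ a taut family of discs. Let $k\ge2$ and $K=k+3$. Suppose that $\Delta,\delta>0$ satisfy the following.
\begin{enumerate}[label=(\Alph*)]
\item Every point of $X$ lies in at most $\Delta$ discs of $\cD$.
\item All discs and faces of $\cD$ have diameter at most $\delta$, and every ball of radius $\delta$ contains more than $K$ points of $X$.
\item The injectivity radius of $\Sigma$ exceeds $10R$, where $R=(2K\Delta+2)\delta$.
\end{enumerate}
Then there is a taut family $\cE\supseteq\cD$ whose hypergraph satisfies
\[
 e_k=(2k-1)n-(k^2-1)(n-e_2/3).
\]
\end{proposition}

\begin{proof}
Among the taut families that contain $\cD$ and consist of discs of diameter at most $2R$, let $\cE$ capture the largest number of sets. Put $\cG=\cH(X,\cE)$. Since tiny discs can always be added, $\cG$ contains $\emptyset$ and all singletons.

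Fix $x_0\in X$. Let $W$ be the open ball of radius $10R$ around $x_0$. By (C), its one-point compactification $\widehat W$ is a sphere. Let $P=X\cap W$, and let $\cW$ be the set of discs of $\cE$ contained in $W$. By Lemma~\ref{lem:completion}, extend the boundaries of $\cW$ to a family $\cC$ on $\widehat W$ that is complete for $P$, and put $\cS=\cS(P,\cC)$.

\begin{claim}
Let $Y\subseteq X$ have at most $K$ points, one of which, say $x$, lies in $B(x_0,2R)$. Then $Y\in\cG$ if and only if $Y\in\cS$.
\end{claim}

\begin{claimproof}
Every disc of $\cE$ that meets $B(x,2R)$ lies in $B(x_0,6R)$ and so belongs to $\cW$. In particular, $Y\in\cG$ implies $Y\in\cS$.

For the converse, fix a ball $F$ of radius $\delta$ whose centre is at distance $8R$ from $x_0$. It contains more than $K$ points of $P$. The union of two crossing discs of $\cW$ has diameter at most $4R$, so it misses $x_0$ or all of $F$. Since $\cE$ is taut, it follows that the boundaries of $\cW$ form no empty bigon in $\widehat W$.

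Let $Y\in\cS$. Then some curve $\gamma$ in $\widehat W$ forms a generic family with the boundaries of $\cW$ and has a side $G$ with $G\cap P=Y$. (If the curve in $\cC$ is one of these boundaries, take a parallel copy.) Choose $\gamma$ with as few crossings as possible. By Lemma~\ref{lem:generic}~(ii) the family has no empty bigon, for such a bigon would involve $\gamma$, and we could move $\gamma$. Hence each $D\in\cW$ whose boundary crosses $\gamma$ has a point of $Y$ in $D\cap G$. By (A), $\gamma$ crosses the boundaries of $\cD\cap\cW$ at most $2K\Delta$ times.

Therefore every subarc of $\gamma$ inside $B(x,2R)$ consists of at most $2K\Delta+1$ pieces, each in the closure of a face of $\cD$. Its diameter is thus at most $R-\delta$. The ball $B(x,\delta)$ contains $x\in G$ and a point of $P\setminus Y$, so it meets $\gamma$. Following $\gamma$ from there, we conclude that $\gamma\subseteq B(x,R)$.

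The set $\widehat W\setminus B(x,R)$ is connected and avoids $\gamma$. It contains $F$, and hence more than $K$ points of $P$, so it is disjoint from $G$. Thus $G\subseteq B(x,R)$ is a disc in $\Sigma$ of diameter at most $2R$ that captures $Y$, and it is disjoint from all discs of $\cE\setminus\cW$. So $\cE\cup\{G\}$ is taut, and the choice of $\cE$ gives $Y\in\cG$.
\end{claimproof}

Let $A\in\cG$ with $1\le|A|\le k+1$, and take $x_0\in A$. The Claim applies to all non-empty subsets of $A$ and to all supersets of $A$ of size at most $K$. So $v_1(A),v_2(A),v_3(A)$ are the same in $\cG$ and in $\cS$, and for $|A|\le k$ so are $u_1(A),u_2(A),u_3(A)$. Since $|P|>K$, Proposition~\ref{prop:sphere}~(i) shows that $\cG$ is $(k+1)$-balanced.

Likewise, a pair or triple containing $x_0$ is in $\cG$ if and only if it is in $\cS$. In that case it lies in $B(x_0,2R)$, and the Claim applies to its non-empty subsets. So the conclusion of Proposition~\ref{prop:sphere}~(iii) holds in $\cG$ for every $x_0\in X$. Summing over $x_0$ gives $2e_2=3t_0$.

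By Lemma~\ref{lem:quadratic} we now have $e_3=\frac83e_2-3n$. The polynomial $(2j-1)n-(j^2-1)(n-e_2/3)$ therefore equals $e_j$ for $j=1,2,3$, and by the same lemma for all $1\le j\le k+1$.
\end{proof}

\begin{lemma}\label{lem:euler}
On a closed connected surface other than the sphere, with Euler characteristic $\chi$, a taut family captures at most $3n-3\chi$ pairs of a set of $n\ge3$ points.
\end{lemma}

\begin{proof}
Choose one disc for each captured pair, and join the two points by an arc in that disc. This arc is unique up to isotopy fixing $X$. Two chosen discs $D,D'$ cannot be nested. So either they are disjoint, or their boundaries cross and each of $D\setminus D'$, $D\cap D'$, $D'\setminus D$ contains exactly one point of $X$. In both cases their two arcs can be drawn with disjoint interiors.

Arcs that are pairwise disjoint up to isotopy can be made disjoint simultaneously, by taking geodesics in a complete hyperbolic metric of finite area on $\Sigma\setminus X$, see~\cite[Section~1.2]{FM}. So the captured pairs form a simple graph embedded in $\Sigma$, and Euler's formula gives the bound.
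\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:main}

We first recall some facts on allowable sequences~\cite{GP}. Label the elements so that the first order is $1,\dots,n$. If $A$ is an initial segment of some order and $B$ is an initial segment of the same or a later order, then
\begin{equation}\label{eq:separated}
 a<b\qquad\text{for all }a\in A\setminus B\text{ and }b\in B\setminus A,
\end{equation}
because $a$ and $b$ are swapped only once. Let $s_i$ be the number of swaps at \emph{gap $i$}, that is, between positions $i$ and $i+1$, for $1\le i\le n-1$. There are $s_i+1$ initial and $s_{n-i}+1$ final segments of size $i$. By~\eqref{eq:separated}, only $\{1,\dots,i\}$ and $\{n-i+1,\dots,n\}$ are of both kinds. Hence
\begin{equation}\label{eq:swaps}
 a_i(\Pi)=s_i+s_{n-i}\qquad\text{and}\qquad\sum_{i=1}^{n-1}a_i(\Pi)=n(n-1).
\end{equation}
Including $\emptyset$ and $X$, there are $n^2-n+2$ semispaces.

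\begin{theorem}[G\"artner and Welzl~\cite{GW}]\label{thm:GW}
Let $\cL$ be a hypergraph on $n\ge3$ vertices that is closed under complementation, has VC-dimension at most $3$, and has $n^2-n+2$ hyperedges. Then $\cL$ consists of the positive parts of the topes of a uniform oriented matroid of rank $3$.
\end{theorem}

If also $\emptyset\in\cL$, this oriented matroid is acyclic, and $\cL$ is then the set of semispaces of an allowable sequence. This is the standard correspondence obtained by sweeping the associated pseudoline arrangement, see~\cite{GP} and~\cite[Chapter~6]{BLSWZ}.

To construct hypergraphs with prescribed semispaces we use the next lemma.

\begin{lemma}\label{lem:closing}
Let the unit disc $U$ contain $X$ and a family of pseudodiscs $\cD$ in its interior. Consider finitely many arcs in $U\setminus X$, each cutting $U$ into two parts, whose endpoints on $\partial U$ are all distinct. Suppose that any two arcs are disjoint or cross in exactly one point, and that each arc meets each boundary in $\cD$ at most twice. For each arc choose one part $G$. Then the sets $X\cap G$ together with $\cH(X,\cD)$ form a pseudodisc hypergraph.
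\end{lemma}

\begin{proof}
Choose distinct numbers $r_G>1$, and enlarge $G$ by $\{rz\mid z\in G\cap\partial U,\ 1\le r\le r_G\}$. Let $r_G<r_H$. Outside $U$, the boundaries of the two enlarged discs meet once for each endpoint of $H\cap\partial U$ that lies in $G$. This gives at most two points. If the two arcs cross inside $U$, their endpoints alternate, and it gives exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic}~(i), $\cH$ is defined by a generic family. Add a point $\infty$ to the plane and put $P=X\cup\{\infty\}$. By Lemma~\ref{lem:completion} the boundaries extend to a family $\cC$ that is complete for $P$, and hence for $X$. Let $\cH^*\supseteq\cH$ be the pseudodisc hypergraph defined by the bounded sides of the curves in $\cC$. It contains $\emptyset$, $X$ and all singletons, and by Lemma~\ref{lem:halves} it has $\Phi(n)$ hyperedges. Put
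\[
 \cL=\{Y\in\cH^*\mid X\setminus Y\in\cH^*\},\qquad e_k=e_k(\cH^*),\qquad a_k=e_k(\cL).
\]

The hypergraph $\cS(P,\cC)$ is the disjoint union of $\cH^*$ and the set of complements in $P$ of its members. The hypergraph $\cS(X,\cC)$ is the union of $\cH^*$ and the set of complements in $X$ of its members, and these two sets intersect in $\cL$. Applying Proposition~\ref{prop:sphere}~(ii) to both, we obtain for $1\le k\le n-1$
\[
 e_{k+1}+e_{n-k}=q_{n+1}(k+1)\qquad\text{and}\qquad e_k+e_{n-k}-a_k=q_n(k).
\]
Subtraction gives $e_{k+1}-e_k=2n-(2k+1)-a_k$. Since $e_1=n$, it follows that
\[
 e_k=(2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i\qquad\text{for }1\le k\le n .
\]
For $k=n$ the left side is $1$, so $\sum_{i=1}^{n-1}a_i=n(n-1)$ and $|\cL|=n^2-n+2$. By Theorems~\ref{thm:vc} and~\ref{thm:GW}, $\cL$ is the set of semispaces of an allowable sequence $\Pi$. This proves the first statement.

\medskip

Suppose next that the pseudodiscs are convex, and scale so that they and $X$ lie inside $U$. For each non-empty proper subset of $X$ cut off by a line, choose its own such line in general position. Lemma~\ref{lem:closing} adds all these sets to $\cH$. If we construct $\cH^*$ from the enlarged hypergraph, they all lie in $\cL$.

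\medskip

Finally, let $\Pi$ be any allowable sequence on $X$, with first order $1,\dots,n$. After a homeomorphism of the plane, element $i$ is the point $(i,0)$. For an initial segment $A$, put $\sigma_A(j)=1$ if $j\in A$ and $\sigma_A(j)=-1$ otherwise. For a sufficiently small $\varepsilon>0$ define
\[
 y_A(i)=\sum_{j\in X,\ j\ge i}\sigma_A(j)3^{-j}+\varepsilon\sum_{j\in A}2^j\qquad(i=0,\dots,n+1),
\]
and interpolate linearly. The graph of $y_A$ cuts the rectangle $[0,n+1]\times[-1,1]$ into two parts, and the points of $X$ below it are exactly those of $A$.

For $A\ne B$ and an integer $i$, the difference $y_A(i)-y_B(i)$ has the sign of $\sigma_A(j)$. Here $j$ is the smallest element of $A\triangle B$ with $j\ge i$ or, if there is none, the largest element of $A\triangle B$. By~\eqref{eq:separated} this sign changes at most once, so the two graphs cross at most once.

Take two very close parallel copies of each graph, and choose the lower part for one and the upper part for the other. Lemma~\ref{lem:closing}, with the rectangle in place of $U$, gives a pseudodisc hypergraph that contains all semispaces of $\Pi$. For its extension $\cH^*$ they all lie in $\cL$. Both collections have $n^2-n+2$ members, so they coincide.
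\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}.}\label{sec:extremal}

We use two known bounds. For every allowable sequence $\Pi$ on $n$ elements and every integer $0\le m<n/2$,
\begin{equation}\label{eq:ksets}
 3\binom{m+1}2+\sum_{i=1}^m(3i-n)_+\ \le\ \sum_{i=1}^m a_i(\Pi)\ \le\ mn .
\end{equation}
The lower bound is due to Aichholzer, Garc\'ia, Orden and Ramos~\cite{AGOR} for point sets, and to \'Abrego, Balogh, Fern\'andez-Merchant, Lea\~nos and Salazar~\cite{ABFLS} for allowable sequences.

The upper bound is due to Alon and Gy\H{o}ri~\cite{AG}, and we recall why it holds for allowable sequences. By~\eqref{eq:swaps}, the middle sum counts the \emph{outer} swaps, those at gaps $i\le m$ or $i\ge n-m$. Continue $\Pi$ periodically by the reversed orders. An element that is ever among the first or last $m$ positions crosses all $n-2m-1$ other gaps in the half-period that follows. So every element takes part in at most $2m$ outer swaps of $\Pi$, and there are at most $mn$ of them.

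\begin{lemma}\label{lem:construction}
If $0\le m\le 4n/9-1$, then some allowable sequence on $n$ elements attains the lower bound in~\eqref{eq:ksets}.
\end{lemma}

Tightness up to the threshold $4n/9$ is a result of \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos and Salazar~\cite{ACFLS}, who construct point sets. Allowable sequences suffice here, and the Appendix gives a short construction for every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The first and last statements of Theorem~\ref{thm:main} give the two inequalities that make up~\eqref{eq:f}. Part (i) follows from~\eqref{eq:ksets} and Lemma~\ref{lem:construction} with $m=k-1$.

If $k>n/2$, then~\eqref{eq:swaps} and~\eqref{eq:ksets} with $m=n-k$ give
\[
 \sum_{i=1}^{k-1}a_i(\Pi)=n(n-1)-\sum_{i=1}^{n-k}a_i(\Pi)\ge n(k-1).
\]
Equality holds for points in convex position, where $a_1=\dots=a_{n-1}=n$. This proves (ii).

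If $n=2k$, then~\eqref{eq:swaps} gives $\sum_{i=1}^{k-1}a_i(\Pi)=\binom n2-s_k$. The maximum of $s_k$ is $\tilde h(n)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The right-hand side in Theorem~\ref{thm:extremal}~(i) equals $\varphi(k/n)n^2+O(n)$, where $\varphi(\alpha)=2\alpha-\frac52\alpha^2-\frac32(\alpha-\frac13)_+^2$. This concave function attains its maximum $\frac{19}{48}$ at $\alpha=\frac38<\frac49$. For $k>n/2$ we have $f(n,k)\le n^2/4+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:surface}.}\label{sec:surface}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The case $k=1$ is trivial, so let $k\ge2$. We prove the bound by induction on the Euler genus $g=2-\chi$. We may assume that $\cH$ is defined by a generic family $\cD$ whose discs capture distinct sets of size $k$. For $g=0$ the bound follows from Lemma~\ref{lem:completion} and Proposition~\ref{prop:sphere}~(ii).

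In a $d$-sheeted cover of $\Sigma$, every disc lifts to $d$ disjoint discs. The lifts form a generic family, which is taut if $\cD$ is. The numbers $n$, $\chi$ and $e_k$ are all multiplied by $d$. So it suffices to prove the bound in some finite cover. This settles the projective plane.

Now let $g\ge2$. By Lemma~\ref{lem:generic}~(ii) we may assume that $\cD$ is taut. We distinguish two cases.

\medskip

\noindent\textit{Case 1: some face contains a non-contractible simple closed curve.}
This curve is disjoint from all discs, and we may assume that it avoids $X$. Cut $\Sigma$ along it and close the holes with discs. If the result is connected, it has smaller Euler genus, and induction applies. Otherwise we get two surfaces of Euler genera $g_1,g_2\ge1$ with $g_1+g_2=g$, containing $n_1$ and $n_2$ points. The $i$-th surface carries at most $(2k-1)n_i+(k^2-1)(g_i-1)$ hyperedges, by induction if $n_i>k$ and trivially otherwise. The sum of these two numbers is the desired bound.

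\medskip

\noindent\textit{Case 2: no face contains such a curve.}
The fundamental group of a face is generated by simple loops, so every face lifts homeomorphically to the universal cover. Give $\Sigma$ a metric of constant curvature $0$ or $-1$. There are finitely many faces and discs, and each is a finite union of cells of a suitable triangulation. So their lifts have diameter at most some $\delta$. Increase $\delta$ until every ball of radius $\delta$ in the universal cover contains more than $k+3$ lifts of points of $X$, and put $\Delta=|\cD|+1$.

Surface groups are residually finite~\cite{Hem}, and only finitely many non-trivial conjugacy classes contain loops of length below a given bound. Hence $\Sigma$ has finite covers of arbitrarily large injectivity radius. In a suitable one, the lifted family satisfies (A)--(C) of Proposition~\ref{prop:local} with these $\Delta$ and $\delta$. Replace $\Sigma$ by this cover. The family $\cE\supseteq\cD$ given by the proposition has $n-e_2/3\ge\chi$ by Lemma~\ref{lem:euler}. So it captures at most $(2k-1)n-(k^2-1)\chi$ sets of size $k$, and so does $\cD$.

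\medskip

It remains to show that the bound is attained. On the sphere, take a complete family, replace each curve by two parallel copies, and use opposite sides of the two.

On any other surface, fix a Riemannian metric and a smooth triangulation, and let $n$ be large. Subdivide all triangles into four as often as the number of vertices stays at most $n$. Then insert at most two further vertices into each triangle to get a triangulation with exactly $n$ vertices, and let $X$ be its vertex set. It has $3n-3\chi$ edges. Its degrees are bounded by some $\Delta$ independent of $n$, and the diameters of its triangles tend to $0$ as $n$ grows.

Thicken the edges to discs one after another, each much thinner than the previous ones. Two of these discs have boundaries crossing twice if the edges share a vertex, and are disjoint otherwise. They form a taut family satisfying (A), and each face lies in a disc or in a triangle. Fix $\delta$ so small that (C) holds. Then (B) holds for all large $n$. The family $\cE$ from Proposition~\ref{prop:local} has $e_2\ge3n-3\chi$, and therefore $e_k\ge(2k-1)n-(k^2-1)\chi$.
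\end{proof}

\section{Conclusions and remarks}

The formula of Theorem~\ref{thm:convex} does not need convexity. Every inclusion-maximal pseudodisc hypergraph in the plane has its own system of halfplanes, namely the hyperedges whose complements are hyperedges, and this system determines the number of hyperedges of each size.

The value of $f(n,k)$ is now explicit outside the range $4n/9<k\le n/2$. Inside it, equation~\eqref{eq:f} translates any bound on $(\le k)$-sets of allowable sequences, such as those in~\cite{ACFLS}, into a bound on $f$, and conversely. For example, $\tilde h(n)=O(n^{4/3})$~\cite{TT} gives $f(2k,k)=k^2+O(k^{4/3})$. The order of the second term is open; see~\cite{Halv} for a recent lower bound on $\tilde h(n)$.

On surfaces, our construction needs many points.

\begin{problem}
Given a closed surface and $k$, what is the smallest $n$ for which the bound in Theorem~\ref{thm:surface} is attained?
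\end{problem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
(i) The boundaries together with $X$ form a finite graph embedded in the surface. After a homeomorphism fixing $X$ we may assume that this graph is piecewise linear. Around each common point of two or more curves take a small neighbourhood, and identify it with a round disc. Replace the curves in it by straight chords, moving the endpoints slightly so that no three chords are concurrent. Two chords meet at most once, and then they cross. Finally, round off all corners. The captured sets are unchanged. Any two curves now cross at most twice, and an even number of times because each bounds a disc.

(ii) Let $L$ be an inclusion-minimal empty bigon, bounded by arcs $\alpha\subset C$ and $\alpha'\subset C'$. The other arcs of $C$ and $C'$ lie outside $L$, and every arc in which a third curve traverses $L$ joins $\alpha$ to $\alpha'$. Indeed, otherwise $L$ would contain a smaller bigon. Replace $\alpha$, slightly prolonged at both ends, by an arc running alongside $\alpha'$ just outside $L$. This is an isotopy avoiding the given points. It removes both crossings of $C$ and $C'$, and the new arc crosses each third curve as often as the old one did. The roles of $C$ and $C'$ are symmetric.
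\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
We construct a sequence with few outer swaps. Call the $w=n-2m$ positions $m+1,\dots,n-m$ \emph{central}. A swap between two central positions is not outer. Put $\psi(z)=\sum_{i=1}^m(i-z)_+$, and write $\bar A$ for the reverse of a block $A$. When two adjacent blocks of sizes $p$ and $q$ are exchanged, the number of swaps between them at the $i$-th gap of their union is
\begin{equation}\label{eq:exchange}
 \min(i,p,q,p+q-i)=i-(i-p)_+-(i-q)_+ .
\end{equation}
This does not depend on the order of the swaps, nor on swaps made meanwhile inside either block.

Split the first order into blocks $A,B,C$ of sizes $a,b,c$ differing by at most one. We claim that $ABC$ can be turned into $B\bar AC$, swapping no pair twice, with at most
\begin{equation}\label{eq:round}
 \binom{m+1}2-\psi(a)+2\psi(c)
\end{equation}
outer swaps. By~\eqref{eq:exchange}, exchanging $A$ and $B$ takes $\binom{m+1}2-\psi(a)-\psi(b)$ swaps at gaps $i\le m$, and at most $\psi(c)$ at gaps $i\ge n-m$. So it suffices to reverse $A$ along the way with at most $\psi(b)+\psi(c)$ outer swaps.

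If $m\le\lfloor n/3\rfloor$, then $A$ occupies only central positions after the exchange, and we reverse it there.

Otherwise put $t=m-\lfloor n/3\rfloor\ge1$. Then $a,b,c\in\{m-t,m-t+1\}$, and $w-t=\lfloor4n/3\rfloor-3m\ge3$. Write $A=A_1A_2A_3$ with $|A_1|=t+1$ and $|A_2|=t$. Since $a=n-b-c$, we have $w-3\le|A_3|\le w-1$. We proceed in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Move the elements of $B$ one at a time to the left over the block formed by $A_2$ and $A_3$. The right end of this block advances from position $a\le m$ to position $n-c\ge n-m+t-1$. When it is at $n-m$, reverse $A_3$. For $j=0,\dots,t-1$, when it is at $n-m+j$, move the element of $A_2$ directly before $\bar A_3$ over $\bar A_3$. Just before each such move $\bar A_3$ ends at position $n-m$, so none of these swaps inside $A$ is outer. Afterwards exchange $A_1$ and $B$, reaching $BA_1\bar A_3A_2C$.
\item Move the elements of $\bar A_3A_2$ one at a time to the left over $A_1$. By~\eqref{eq:exchange} this takes at most $\psi(b)+\psi(c)$ outer swaps. The right end of $A_1$ advances from $b+t+1\le n-m$ to $n-c\ge n-m$. When it is at $n-m$, the block $A_1$ occupies only central positions, and we reverse it.
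\item Now $A_2$ occupies the positions $n-c-2t,\dots,n-c-t-1$, which are central. Reversing it gives $B\bar A_3\bar A_2\bar A_1C=B\bar AC$.
\end{enumerate}
This proves the claim. Apply it three times, the second time with left and right interchanged:
\[
 ABC\ \longrightarrow\ B\bar AC\ \longrightarrow\ B\bar C\bar A\ \longrightarrow\ \bar C\bar B\bar A .
\]
Every pair is swapped exactly once. In the second and third rounds the pair $(a,c)$ in~\eqref{eq:round} is replaced by $(c,b)$ and $(b,a)$, respectively. So the total number of outer swaps is at most
\[
 3\binom{m+1}2+\psi(a)+\psi(b)+\psi(c)=3\binom{m+1}2+\sum_{i=1}^m(3i-n)_+ ,
\]
where the equality holds because $a,b,c$ differ by at most one.
\end{proof}

\end{document}
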